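\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\boxb}{\Box_b}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\dist}{\varrho}
\newcommand{\sloc}{\mathrm{sloc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zonal functions and multipliers for the Kohn Laplacian]{Zonal functions and a short proof of the sharp multiplier theorem for the Kohn Laplacian on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martini proved a sharp Mihlin--H\"ormander theorem, with weak type $(1,1)$ endpoint, for the Kohn Laplacian on $(0,0)$-forms and $(0,n-1)$-forms on the unit sphere in $\C^n$. We give a short proof of this theorem. The weighted Plancherel estimate behind it is derived from a first-order inequality for zonal functions, and the wave equation then leads to H\"ormander's classical kernel condition. Heat kernel bounds, joint functional calculi and recurrence relations for spherical harmonics are not needed.
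\end{abstract}

\maketitle

\section{Introduction}

A nonnegative self-adjoint operator $\mathfrak L$ on an $L^2$ space has a bounded Borel functional calculus $F \mapsto F(\mathfrak L)$. A multiplier theorem of Mihlin--H\"ormander type asserts that $F(\mathfrak L)$ is also bounded on $L^p$, $1<p<\infty$, provided
\[
\|F\|_{L^2_{s,\sloc}} := \sup_{t \geq 0} \|F(t\,\cdot)\,\chi\|_{L^2_s(\R)} < \infty
\]
for a large enough $s$. Here $L^2_s$ is the Sobolev space of order $s$, and $\chi$ is a fixed nonzero element of $C_c^\infty((0,\infty))$, whose choice only affects the norm up to equivalence. The value $t=0$ accounts for $|F(0)|$. As usual, when $s>1/2$ the function $F$ is taken to be continuous on $(0,\infty)$. For the Laplacian on $\R^d$ the right condition is $s>d/2$ \cite{Ho}.

Let $\Sphere$ be the unit sphere in $\C^n$, $n\geq 2$, and $\boxb$ the Kohn Laplacian on $(0,j)$-forms on $\Sphere$. The sphere has dimension $2n-1$, while the volume of small balls in the associated geometry grows with exponent $2n$. For $0<j<n-1$, Casarino, Cowling, Martini and Sikora \cite{CCMS} showed that the smaller number governs the multiplier theorem: $s>(2n-1)/2$ suffices. In the two remaining degrees the null space of $\boxb$ is infinite-dimensional, the projection onto it is unbounded on $L^1$, and their argument does not apply. A general theorem of Street \cite{St} for the Kohn Laplacian on functions gives $L^p$ bounds when $s>(2n+1)/2$. The optimal result is due to Martini.

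\begin{thm}[{\cite[Theorem 1.2]{Ma}}]\label{thm:main}
Let $n \geq 2$, $j \in \{0,n-1\}$ and $s>(2n-1)/2$, and let $\boxb$ act on $(0,j)$-forms on $\Sphere$. If $F:\R\to\C$ is a bounded Borel function with $\|F\|_{L^2_{s,\sloc}}<\infty$, then $F(\boxb)$ is bounded on $L^p$ for $1<p<\infty$, and it is of weak type $(1,1)$ with
\[
\|F(\boxb)\|_{L^1\to L^{1,\infty}} \leq C_{n,s} \, \|F\|_{L^2_{s,\sloc}}.
\]
\end{thm}

Our purpose is to give a short proof of Theorem \ref{thm:main}. It is also shown in \cite{Ma} that the threshold cannot be lowered and that the theorem transfers to the Heisenberg group; we do not revisit those separate results.

The proof in \cite{Ma}, which is the only earlier one known to us, has three parts. The first is an abstract multiplier theorem for commuting operators. It is applied to the sublaplacian and the Reeb field by way of Gaussian heat kernel bounds, in order to verify the kernel condition of Duong and McIntosh \cite{DM}. The second is a weighted Plancherel estimate, taken from \cite{CCMS}, where it is obtained by decomposing tensor products of representations of $\mathrm U(n)$. The third combines the two by interpolation and mollification of the multiplier. We do without the first and third parts, and prove the second directly.

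The main observation is the following. The kernels in question are zonal, that is, of the form $k(\langle z,w\rangle)$ for a function $k(\zeta)$ on the unit disc, and the relevant weight is $\omega=(1-|\zeta|^2)^{1/2}$. Trivially,
\begin{equation}\label{eq:key}
\omega\,|\Theta k| \leq \omega\,|\partial_\zeta k| + \omega\,|\partial_{\bar\zeta} k|,
\qquad\text{where } \Theta=\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}.
\end{equation}
Now $\Theta$ multiplies harmonics of bidegree $(p,q)$ by $p-q$, while the right-hand side of \eqref{eq:key} is comparable to the length of the horizontal gradient. Away from the null space of $\boxb$, the $L^2$ norm of this gradient is controlled by $\sqrt{\boxb}$. So multiplication by $\omega$ gains the factor $\sqrt{\boxb}/|p-q|$, and the weighted Plancherel estimate follows by counting lattice points. Finite propagation speed turns this estimate into an $L^1$ bound for the tails of the kernels. The same gradient bound gives their regularity, so that the ordinary Calder\'on--Zygmund theorem applies.

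Several ideas are borrowed. Lowering the threshold by means of a weight goes back to Hebisch \cite{He}, and \eqref{eq:key} plays the role of the Hermite operator inequality in his work on Heisenberg-type groups. On spheres the method, with the weight $\omega$ and a count of eigenvalues in unit intervals, is due to Cowling and Sikora \cite{CS} and Cowling, Klima and Sikora \cite{CKS}. In \cite{CKS,CCMS}, and recently in \cite{BMSV}, one works out how multiplication by a weight shifts spherical harmonics; this is the step that \eqref{eq:key} replaces. The use of the wave equation to localize kernels comes from \cite{CGT}. Street \cite{St} applied it to $\boxb$, and the control of all horizontal derivatives by $\boxb$ off its null space is used in both \cite{St} and \cite{Ma}. Band-limited factors vanishing at the origin are a familiar device (see, e.g., \cite{HLMMY}), and the final summation over scales is H\"ormander's \cite{Ho}.

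Beyond the classical facts about the sphere recalled in Section \ref{s:zonal}, we rely only on standard interpolation theorems and on the Calder\'on--Zygmund theorem for spaces of homogeneous type.

\smallskip

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $n$, on the exponents $s$ and $\theta$, and on fixed cutoff functions. The Fourier transform is $\hat H(t)=\int_\R H(\lambda)e^{-it\lambda}\,d\lambda$.

\section{Spherical harmonics and zonal functions}\label{s:zonal}

It is enough to treat $j=0$. Indeed, Geller's Hodge star $\star$ is a conjugate-linear pointwise isometry from functions onto $(0,n-1)$-forms which commutes with $\boxb$ (see \cite{Ge} or \cite[Remark 4.6]{CCMS}). Thus the operator $F(\boxb)$ on $(0,n-1)$-forms is $\star\,\overline F(\boxb)\star^{-1}$. From now on $\boxb=\dbarb^*\dbarb$ acts on functions.

Let $\sigma$ be the normalized surface measure on $\Sphere$. On the closed unit disc $\Disc\subseteq\C$, with area measure $dA$, set
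\[
\dist(\zeta)=|1-\zeta|^{1/2},\qquad \omega(\zeta)=(1-|\zeta|^2)^{1/2},\qquad d\nu=\frac{n-1}{\pi}\,\omega^{2n-4}\,dA,
\]
and denote the norm of $L^2(\nu)$ by $\|\cdot\|_\nu$. For every $w\in\Sphere$, the map $z\mapsto\langle z,w\rangle$ pushes $\sigma$ forward to $\nu$ \cite[\S1.4.5]{Ru}. Moreover $\dist(z,w):=\dist(\langle z,w\rangle)$ is a metric on $\Sphere$, bounded by $\sqrt2$, whose balls of radius $r\leq 2$ have measure comparable to $r^{2n}$ \cite[\S5.1]{Ru}.

If $\zeta=|\zeta|e^{i\phi}\in\Disc$ with $|\phi|\leq\pi$, then $|1-e^{i\phi}|\leq 2|1-\zeta|$, and so
\begin{equation}\label{eq:polar}
1-|\zeta|\leq\dist(\zeta)^2,\qquad |\phi|\leq\pi\dist(\zeta)^2 .
\end{equation}
In particular $\omega^2\leq2\dist^2$. Polar coordinates also give, for $0\leq\theta<1$ and $r>0$,
\begin{equation}\label{eq:volume}
\int_{\dist\leq r}\omega^{-\theta}\,d\nu\lesssim r^2\int_0^{r^2}u^{n-2-\theta/2}\,du\lesssim r^{2n-\theta}.
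\end{equation}

We need the following classical facts; see \cite{Fo}, \cite[Chapter 12]{Ru} and \cite[Section 2]{CKS}. The space $L^2(\Sphere)$ is the orthogonal sum of the spaces $\HH_{pq}$, $p,q\geq0$, of spherical harmonics of bidegree $(p,q)$. We have $\overline{\HH_{pq}}=\HH_{qp}$ and
\[
N_{pq}:=\dim\HH_{pq}=\frac{p+q+n-1}{n-1}\binom{p+n-2}{n-2}\binom{q+n-2}{n-2}.
\]
The operator $D:=\sqrt{\boxb/2}$ acts on $\HH_{pq}$ as multiplication by
\[
\mu_{pq}=\sqrt{q(p+n-1)} .
\]
The orthogonal projection onto $\HH_{pq}$ has kernel $Z_{pq}(\langle z,w\rangle)$, where $Z_{pq}$ is a polynomial in $\zeta,\bar\zeta$, and $Z_{pq}(\langle\cdot,w\rangle)\in\HH_{pq}$. The $Z_{pq}$ are orthogonal in $L^2(\nu)$, and
\[
\|Z_{pq}\|_\nu^2=\max_\Disc|Z_{pq}|=N_{pq},\qquad Z_{pq}(e^{i\phi}\zeta)=e^{i(p-q)\phi}Z_{pq}(\zeta).
\]
The last identity shows that $\Theta Z_{pq}=(p-q)Z_{pq}$.

The nonzero eigenvalues of $D$ correspond to $\II=\{(p,q): p\geq0,\ q\geq1\}$. For $(p,q)\in\II$ the formulas above give
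\begin{equation}\label{eq:elementary}
\min\{p,q\}\leq\mu_{pq},\qquad 1\leq p+q\leq\mu_{pq}^2,\qquad N_{pq}\lesssim(p+q)\,\mu_{pq}^{2n-4}.
\end{equation}

\begin{lem}\label{lem:count}
For $0\leq\theta<1$ and all integers $\ell\geq1$,
\[
\sum_{\ell\leq\mu_{pq}<\ell+1}(p+q)^{-\theta}N_{pq}\lesssim\ell^{2n-1-2\theta}.
\]
\end{lem}
\begin{proof}
Let $a\leq b$ be the integers $q$ and $p+n-1$ in increasing order. Each pair $(a,b)$ comes from at most two pairs $(p,q)$, and $p+q\leq2b$. The condition $\ell^2\leq ab<(\ell+1)^2$ forces $1\leq a\leq\ell$. For a given $a$ it leaves at most $4\ell/a$ values of $b$, all smaller than $4\ell^2/a$. By \eqref{eq:elementary}, the sum is at most a constant times
\[
\ell^{2n-4}\sum_{a=1}^{\ell}\frac{\ell}{a}\Bigl(\frac{\ell^2}{a}\Bigr)^{1-\theta}\leq\ell^{2n-1-2\theta}\sum_{a=1}^\infty a^{\theta-2}.\qedhere
\]
\end{proof}

Next we differentiate a zonal function $f(z)=k(\langle z,w\rangle)$. In $\C^n$ we have $\bar\partial f=(\partial_{\bar\zeta}k)\sum_a w_a\,d\bar z_a$, and on the sphere $\dbarb f$ is the component of this form orthogonal to $\sum_a z_a\,d\bar z_a$. As $|d\bar z_a|^2=2$, it follows that
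\begin{equation}\label{eq:dbar}
|\dbarb f(z)|^2=2\,\omega(\zeta)^2\,|\partial_{\bar\zeta}k(\zeta)|^2,\qquad\zeta=\langle z,w\rangle .
\end{equation}

\begin{lem}\label{lem:gradient}
For every finite sum $k=\sum_{\II}c_{pq}Z_{pq}$,
\[
\|\omega\,\partial_\zeta k\|_\nu^2+\|\omega\,\partial_{\bar\zeta}k\|_\nu^2\leq(n+1)\sum_\II\mu_{pq}^2\,|c_{pq}|^2N_{pq}.
\]
\end{lem}
\begin{proof}
Integrating \eqref{eq:dbar} for $f$ and for $\bar f$, we obtain
\begin{align*}
\|\omega\,\partial_{\bar\zeta}k\|_\nu^2&=\|Df\|_2^2=\sum_\II\mu_{pq}^2|c_{pq}|^2N_{pq},\\
\|\omega\,\partial_{\zeta}k\|_\nu^2&=\|D\bar f\|_2^2=\sum_\II\mu_{qp}^2|c_{pq}|^2N_{pq}.
\end{align*}
Since $q\geq1$, we have $\mu_{qp}^2=p(q+n-1)\leq npq\leq n\mu_{pq}^2$.
\end{proof}

\section{A weighted Plancherel estimate}

We first use \eqref{eq:key} to trade the weight $\omega$ for a factor on the spectral side.

\begin{lem}\label{lem:weight}
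For $0\leq\theta\leq2$ and every finite sum $k=\sum_\II c_{pq}Z_{pq}$,
\[
\int_\Disc\omega^\theta|k|^2\,d\nu\lesssim\sum_\II\Bigl(\frac{\mu_{pq}}{p+q}\Bigr)^\theta|c_{pq}|^2N_{pq}.
\]
\end{lem}
\begin{proof}
For $\theta=0$ this is orthogonality. For $\theta=2$, write $k=k_0+\Theta k_1$, where
\[
k_0=\sum_{|p-q|\leq\mu_{pq}}c_{pq}Z_{pq},\qquad k_1=\sum_{|p-q|>\mu_{pq}}\frac{c_{pq}}{p-q}\,Z_{pq}.
\]
Use $\omega\leq1$ for the first term, and \eqref{eq:key} and Lemma \ref{lem:gradient} for the second. This gives
\[
\|\omega k\|_\nu^2\lesssim\sum_\II\frac{\mu_{pq}^2}{\max\{\mu_{pq},|p-q|\}^2}\,|c_{pq}|^2N_{pq},
\]
and $p+q=|p-q|+2\min\{p,q\}\leq3\max\{\mu_{pq},|p-q|\}$ by \eqref{eq:elementary}.

The other cases follow by interpolation with change of measure \cite{SW}: a linear map that is bounded from $L^2(u_i)$ to $L^2(v_i)$ for weights $u_i,v_i$, $i=0,1$, is bounded from $L^2(u_0^{1-t}u_1^t)$ to $L^2(v_0^{1-t}v_1^t)$ for $0<t<1$. We apply this to the map $(c_{pq})\mapsto k$, with $t=\theta/2$.
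\end{proof}

Call $H\in C^1(\R)$ \emph{admissible} if $H(0)=0$ and $H(\lambda)$ decays faster than any power of $|\lambda|$ at infinity. By Lemma \ref{lem:count} with $\theta=0$, the series
\[
k_H=\sum_\II H(\mu_{pq})\,Z_{pq}
\]
then converges uniformly on $\Disc$. Because $H(0)=0$, the continuous function $k_H(\langle z,w\rangle)$ is the integral kernel of $H(D)$.

\begin{prp}\label{prp:plancherel}
For $0\leq\theta<1$ and all admissible $H$,
\[
\int_\Disc\omega^\theta|k_H|^2\,d\nu\lesssim\int_1^\infty\bigl(|H(\lambda)|^2+|H'(\lambda)|^2\bigr)\,\lambda^{2n-1-\theta}\,d\lambda .
\]
\end{prp}
\begin{proof}
Apply Lemma \ref{lem:weight} to the partial sums of $k_H$ and pass to the limit. By Lemma \ref{lem:count}, the left-hand side is at most a constant times
\[
\sum_{\ell\geq1}\ell^{2n-1-\theta}\max_{[\ell,\ell+1]}|H|^2 .
\]
It remains to note that $\max_{[\ell,\ell+1]}|H|^2\leq2\int_\ell^{\ell+1}(|H|^2+|H'|^2)$.
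\end{proof}

\section{Kernel estimates and the multiplier theorem}

The next lemma expresses finite propagation speed, which is well known \cite{Me}. For completeness we include the usual energy argument (cf.\ \cite{St}).

\begin{lem}\label{lem:wave}
Let $H$ be an even Schwartz function with $H(0)=0$ and $\supp\hat H\subseteq[-r,r]$. Then $k_H=0$ on $\{\dist>r\}$.
\end{lem}
\begin{proof}
Fix $w\in\Sphere$ and $\delta>0$, and put $\dist_w=\dist(\cdot,w)$. Away from $w$ this function is smooth, and \eqref{eq:dbar} gives $|\dbarb\dist_w|^2=\omega^2/(8\dist^2)\leq1$. Let $f\in C^\infty(\Sphere)$ be supported in $\{\dist_w<\delta\}$. Then $u=\cos(tD)f$ is a smooth solution of $2u_{tt}+\boxb u=0$.

Take a smooth nondecreasing $h:\R\to[0,\infty)$ which is positive exactly on $(\delta,\infty)$, and for $t\geq0$ set
\[
E(t)=\int_\Sphere h(\dist_w-t)\,\bigl(2|u_t|^2+|\dbarb u|^2\bigr)\,d\sigma .
\]
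Then $E(0)=0$, and an integration by parts shows that
\[
E'(t)=-\int_\Sphere h'(\dist_w-t)\,\bigl(2|u_t|^2+|\dbarb u|^2+2\re\langle\dbarb u,u_t\,\dbarb\dist_w\rangle\bigr)\,d\sigma\leq0 .
\]
So $E=0$. Hence $u_t$, and therefore $u$, vanishes where $\dist_w>\delta+|t|$. It follows that
\[
H(D)f=\frac1{2\pi}\int_{-r}^r\hat H(t)\cos(tD)f\,dt
\]
vanishes where $\dist_w>\delta+r$. Now take $f\geq0$ with integral $1$ and let $\delta\to0$.
\end{proof}

From now on fix $s>n-1/2$, and choose $\theta\in[0,1)$ so that
\[
\epsilon:=s-n+\theta/2>0 .
\]
Note that $s>3/2$, so the elements of $L^2_s(\R)$ are of class $C^1$.

\begin{prp}\label{prp:kernel}
Let $R\geq1$, and let $F$ be supported in $[1/2,2]$, with $\|F\|_{L^2_s}\leq1$. Let $K$ be the integral kernel of $F(D/R)$. Then, for all $w\in\Sphere$ and $r>0$,
\begin{equation}\label{eq:tail}
\int_{\dist(z,w)>r}|K(z,w)|\,d\sigma(z)\lesssim(Rr)^{-\epsilon}.
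\end{equation}
Moreover, if $w'\in\Sphere$ and $\delta:=\dist(w,w')\leq1/R$, then
\begin{equation}\label{eq:holder}
\int_\Sphere|K(z,w)-K(z,w')|\,d\sigma(z)\lesssim(R\delta)^{\epsilon/(n+\epsilon)}.
\end{equation}
\end{prp}
\begin{proof}
Write $k=k_{F(\cdot/R)}$, so that $K(z,w)=k(\langle z,w\rangle)$.

\emph{Proof of \eqref{eq:tail}.} We may assume that $r\leq\sqrt2$. Fix an even, nonnegative, nonzero $\varphi\in C_c^\infty((-1/2,1/2))$ and let $\psi(\lambda)=\lambda^2\hat\varphi(\lambda)$. Then $\psi$ is an even Schwartz function with $\psi(0)=0$ and $\supp\hat\psi\subseteq[-1,1]$, and $\psi>0$ on $[1/2,2]$. Hence $F(|\lambda|)=\psi(\lambda)G(\lambda)$ for an even, compactly supported function $G$ with $\|G\|_{L^2_s}\lesssim1$.

Split $G=G_0+G_1$, where $\hat G_0$ equals $\hat G$ on $\{t:1+|t|\leq Rr\}$ and vanishes elsewhere. By Plancherel's theorem,
\[
\|G_1\|_2\lesssim(Rr)^{-s},\qquad R^{-1}\|G_1'\|_2\lesssim R^{-1}(Rr)^{1-s}\lesssim(Rr)^{-s}.
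\]
Set $H_i(\lambda)=(\psi G_i)(\lambda/R)$ for $i=0,1$. All derivatives of $G_0$ are bounded, so $H_0$ is an even Schwartz function. It satisfies $H_0(0)=0$ and $\supp\hat H_0\subseteq[-r,r]$. Consequently $H_1=F(|\cdot|/R)-H_0$ is admissible, and $k=k_{H_1}$ on $\{\dist>r\}$ by Lemma \ref{lem:wave}. From Proposition \ref{prp:plancherel} and the rapid decay of $\psi$ and $\psi'$ we get
\[
\int_{\dist>r}\omega^\theta|k|^2\,d\nu\lesssim R^{2n-\theta}\bigl(\|G_1\|_2^2+R^{-2}\|G_1'\|_2^2\bigr)\lesssim R^{2n-\theta}(Rr)^{-2s}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:volume},
\[
\int_{r<\dist\leq2r}|k|\,d\nu\lesssim r^{n-\theta/2}R^{n-\theta/2}(Rr)^{-s}=(Rr)^{-\epsilon}.
\]
Summing this over the radii $r,2r,4r,\dots$ proves \eqref{eq:tail}.

\emph{Proof of \eqref{eq:holder}.} Let $\delta>0$. The expansion of $k$ only involves pairs $(p,q)\in\II$ with $\mu_{pq}\leq2R$, and $\|F\|_\infty\lesssim1$. So Lemmas \ref{lem:count} and \ref{lem:gradient} give
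\[
\|k\|_\nu\lesssim R^n,\qquad\|\omega\,\partial_\zeta k\|_\nu+\|\omega\,\partial_{\bar\zeta}k\|_\nu\lesssim R^{n+1}.
\]
We can write $w'=e^{i\phi}w_\tau$, where $w_t=w\cos t+v\sin t$ for some unit vector $v$ with $\langle v,w\rangle=0$, and where $0\leq\tau\leq\pi/2$ and $|\phi|\leq\pi$. Since $\langle w',w\rangle=e^{i\phi}\cos\tau$, \eqref{eq:polar} shows that $\tau\lesssim\delta$ and $|\phi|\lesssim\delta^2$.

The vectors $w_t$ and $\dot w_t$ are orthonormal in $\C^n$, so $|\langle z,\dot w_t\rangle|\leq\omega(\langle z,w_t\rangle)$ for all $z\in\Sphere$. By the chain rule,
\[
\|K(\cdot,w_\tau)-K(\cdot,w)\|_2\leq\tau\,\bigl(\|\omega\,\partial_\zeta k\|_\nu+\|\omega\,\partial_{\bar\zeta}k\|_\nu\bigr)\lesssim R^{n+1}\delta .
\]
Also $|p-q|\leq4R^2$ in the expansion of $k$, by \eqref{eq:elementary}, whence
\[
\|K(\cdot,w')-K(\cdot,w_\tau)\|_2=\|k(e^{-i\phi}\,\cdot)-k\|_\nu\leq4R^2|\phi|\,\|k\|_\nu\lesssim R^{n+2}\delta^2\leq R^{n+1}\delta .
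\]

Now let $r\geq2\delta$. On $\{z:\dist(z,w)\leq r\}$ we use these two bounds and the Cauchy--Schwarz inequality. On the complement, where $\dist(z,w')>r/2$, we apply \eqref{eq:tail} to each term. The result is
\[
\|K(\cdot,w)-K(\cdot,w')\|_1\lesssim(Rr)^n\,R\delta+(Rr)^{-\epsilon}.
\]
The choice $Rr=2(R\delta)^{-1/(n+\epsilon)}$ is allowed because $R\delta\leq1$, and it yields \eqref{eq:holder}.
\end{proof}

We use the Calder\'on--Zygmund theorem in the following form \cite[Chapter III, Theorem 2.4]{CW}. Suppose that $T$ has an integral kernel $K\in L^2(\Sphere\times\Sphere)$, that $\|T\|_{L^2\to L^2}\leq A$, and that
\begin{equation}\label{eq:hormander}
\int_{\dist(z,w)>2\dist(w,w')}|K(z,w)-K(z,w')|\,d\sigma(z)\leq A\qquad\text{for all }w,w'\in\Sphere .
\end{equation}
Then $\|T\|_{L^1\to L^{1,\infty}}\lesssim A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\|F\|_{L^2_{s,\sloc}}\leq1$; then $\sup_{[0,\infty)}|F|\lesssim1$. Choose a nonnegative $\eta\in C_c^\infty((1/2,2))$ with $\sum_{m\in\Z}\eta(2^{-m}\lambda)=1$ for $\lambda>0$. For integers $m,M\geq0$ set
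\[
F_m(\lambda)=\eta(\lambda)\,\bigl(F(2^{2m+1}\lambda^2)-F(0)\bigr),\qquad T_M=\sum_{m=0}^MF_m(2^{-m}D).
\]
As $\lambda\mapsto\lambda^2$ is a diffeomorphism of $(0,\infty)$, we have $\|F_m\|_{L^2_s}\lesssim1$ uniformly in $m$. The spectrum of $D$ lies in $\{0\}\cup[1,\infty)$. Hence $\|T_M\|_{L^2\to L^2}\lesssim1$, and $T_M$ converges strongly on $L^2$ to $T:=F(\boxb)-F(0)\,\mathrm{id}$.

The kernel of $T_M$ is continuous, and we check \eqref{eq:hormander} for it. Let $\delta=\dist(w,w')>0$. We apply Proposition \ref{prp:kernel} to $F_m$ with $R=2^m$, using \eqref{eq:holder} if $2^m\delta\leq1$ and \eqref{eq:tail} otherwise; note that $\dist(z,w')>\delta$ on the domain of integration. The integral in \eqref{eq:hormander} is then at most a constant times
\[
\sum_{2^m\delta\leq1}(2^m\delta)^{\epsilon/(n+\epsilon)}+\sum_{2^m\delta>1}(2^m\delta)^{-\epsilon}\lesssim1 .
\]
So $\|T_M\|_{L^1\to L^{1,\infty}}\lesssim1$ uniformly in $M$.

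For $f\in L^2(\Sphere)$, a subsequence of $T_Mf$ converges almost everywhere to $Tf$. By Fatou's lemma, $\sigma(\{|Tf|>\alpha\})\lesssim\|f\|_1/\alpha$ for all $\alpha>0$. Adding back $F(0)\,\mathrm{id}$ gives the weak type $(1,1)$ estimate for $F(\boxb)$. Marcinkiewicz interpolation gives boundedness on $L^p$ for $1<p\leq2$, and the range $2<p<\infty$ follows by duality, since $F(\boxb)^*=\overline F(\boxb)$.
\end{proof}

\end{document}
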